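\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\tilde{O}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sep}{\textsc{Point-Separation}}

\title{Separating Two Points by the Fewest Disks in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ objects in the plane and two points $s$ and $t$, the point separation problem asks for the fewest objects whose union meets every curve from $s$ to $t$. It is the geometric counterpart of minimum cut in planar graphs. Planar cuts have been computable in near-linear time since 1983, but the known exact algorithms for point separation take at least quadratic time, even for unit disks. Subquadratic time has been reached only by allowing an additive error.

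We settle the complexity of the problem for disks, up to logarithmic factors. Our results include:
\begin{enumerate}
\item An exact $O(n\log^3 n)$-time algorithm for unit disks, and an exact $O(n\log^6 n)$-expected-time algorithm for disks of arbitrary radii. The previous bound for both was $O(n^2\log n)$.
\item Exact near-linear-time algorithms for axis-aligned squares and for non-degenerate axis-aligned segments.
\item For axis-aligned segments that may overlap, a near-linear-time algorithm that uses at most one extra segment, and a reduction from directed $k$-cycle detection to the exact problem.
\end{enumerate}
Our main tool is the color alignment argument that Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng introduced for diameter computation. We apply it to a closed walk that crosses itself, and thereby replace the search for a shortest separating cycle by the search for any cycle in a directed graph.
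\end{abstract}

\tableofcontents

\section{Introduction}

A set of objects \emph{separates} two points $s$ and $t$ of the plane if every curve from $s$ to $t$ meets one of the objects. In \Sep{} we are given $n$ objects, none containing $s$ or $t$, and we want a smallest separating subset. We write $\opt$ for its size. For disks, this is the problem of activating as few sensors as possible so that nobody can travel from $s$ to $t$ undetected. If the objects are the edges of a plane graph, it is the minimum cut problem in the dual graph, which Reif~\cite{Reif} solved in $O(n\log^2 n)$ time.

Progress for overlapping objects has been much slower. Gibson, Kanade, and Varadarajan~\cite{GKV} gave a 2-approximation for unit disks. Cabello and Giannopoulos~\cite{CG} found an exact $O(n^3)$-time algorithm for general shapes, and Cabello and Milinkovi\'c~\cite{CM} improved the time to $O(n^2\log^3 n)$ for unit disks. The problem has since served as a tool for approximating barrier resilience~\cite{KLSS}, and has been extended to more than two points~\cite{KLSSX}. Spalding-Jamieson and Naredla~\cite{SN} obtained the best exact bounds: $O(n^2\log n)$ for disks and unit disks, and $O(n^2\log\log n)$ for axis-aligned segments. They also proved superlinear conditional lower bounds for general segments and for polylines, but none for these three classes.

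The quadratic bound has a common cause. An optimal solution is a shortest cycle in the intersection graph that winds around one of the two points, and the algorithms look for it by a breadth-first search (BFS) from every object. Lynch and Spalding-Jamieson~\cite{LS} went below quadratic time by giving up exactness. For disks and axis-aligned segments they find $\opt+1$ objects in $\OO(n^{3/2})$ time,\footnote{We write $\OO(\cdot)$ for bounds that ignore polylogarithmic factors.} and $(1+\eps)\opt+1$ objects in $\OO(n/\eps)$ time. To our knowledge, it has remained open whether the exact problem can be solved in truly subquadratic time, even for unit disks.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\textbf{Objects} & \textbf{Solution} & \textbf{Previous} & \textbf{New}\\
\hline\hline
Unit disks & exact & $O(n^2\log n)$ \cite{SN} & $O(n\log^3 n)$\\
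Disks & exact & $O(n^2\log n)$ \cite{SN} & $O(n\log^6 n)$ expected\\
 & $\opt+1$ & $\OO(n^{3/2})$ \cite{LS} & (subsumed)\\
Axis-aligned squares & exact & $\OO(n^2)$ by repeated BFS & $\OO(n)$\\
\hline
Axis-aligned segments & & &\\
\quad non-degenerate & exact & $O(n^2\log\log n)$ \cite{SN} & $\OO(n)$\\
\quad with overlaps & exact & $O(n^2\log\log n)$ \cite{SN} & $2^{\opt}\cdot\OO(n)$; $k$-cycle-hard\\
\quad with overlaps & $\opt+1$ & $\OO(n^{3/2})$ \cite{LS} & $\OO(n)$\\
\hline
General segments & $\opt+1$ & $\OO(n^{11/6})$ \cite{LS} & $O(n^{4/3+\eps})$\\
\hline\hline
\end{tabular}
\caption{Running times for unweighted \Sep. The new entries are Theorems~\ref{thm:main}--\ref{thm:hard}.}
\label{tab:results}
\end{table}

\subsection{Our Contributions}

We show that near-linear time suffices; Table~\ref{tab:results} lists the bounds. A set of axis-aligned segments is \emph{non-degenerate} if parallel segments are disjoint.

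\begin{theorem}\label{thm:main}
An optimal solution of \Sep{} can be computed in:
\begin{itemize}
\item $O(n\log^3 n)$ time for unit disks, and $O(n\log^6 n)$ expected time for arbitrary disks;
\item $\OO(n)$ time for axis-aligned squares, and for non-degenerate axis-aligned segments;
\item $h^{\opt}\cdot\OO(n)$ time for segments with a constant number $h$ of slopes, overlaps allowed.
\end{itemize}
\end{theorem}

Reif's algorithm computes a shortest separating cycle through a median vertex and recurses on its two sides. This is correct because, in a planar graph, some optimal cycle does not cross the computed one. In an intersection graph, two cycles can cross without sharing an object, and uncrossing them can cost extra objects. We therefore do not try to avoid such crossings. Instead we show that an optimal cycle that touches the computed cycle can be detected on the spot, in two steps.

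First, one BFS predicts the position that each object can occupy along such an optimal cycle, up to a constant number of choices (Lemma~\ref{lem:predict}). This leaves a directed graph with $O(n)$ nodes and $k$ cyclically ordered layers, in which we want a cycle of length exactly $k$. In a general layered graph, that is the notorious $k$-cycle problem. Second, we show that in our graph \emph{any} directed cycle is good enough, however many times it goes around (Lemma~\ref{lem:align}). A depth-first search then finishes the job.

The second step rests on an idea of Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{CCGKLZ}. To bound the VC-dimension of balls in string graphs, they fix a sequence of colors, consider the paths whose colors form a subsequence of it, and compare the positions that two crossing paths have reached in the sequence. The path that is behind can continue along the path that is ahead. If they are level, the crossing objects have the same color, and geometry resolves the tie; for pseudo-disks this last step is due to Chang, Gao, and Le~\cite{CGL}. We make the sequence periodic, with one period per revolution, and compare two passes of the \emph{same} closed walk. VC-dimension plays no role here.

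Uncrossing curves of large winding number also appears in work on max-flow min-cut theorems for geographic failures, which began with Bienstock~\cite{Bienstock}. For a planar network damaged by congruent disks, Kobayashi and Otsuki~\cite{KO} express the maximum flow through the ratio of length to winding number, and show that the minimum cut exceeds it by at most one. The one-color case of Lemma~\ref{lem:align} is closely related to their theorem (Remark~\ref{rem:ratio}). The recursion in Section~\ref{sec:dc} is adapted from Reif~\cite{Reif}, and BFS in a covering graph is the method of~\cite{SN,LS}.

When ties cannot be resolved, we lose only one object.

\begin{theorem}\label{thm:plusone}
A separating set of at most $\opt+1$ objects can be computed in $\OO(n)$ time for axis-aligned rectangles and for segments with a constant number of slopes, and in $O(n^{4/3+\eps})$ time for arbitrary segments, for any fixed $\eps>0$.
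\end{theorem}

Finally, we give evidence that the non-degeneracy assumption in Theorem~\ref{thm:main} is needed, as it is for the diameter~\cite{BKKNP,CCGKLZ}.

\begin{theorem}\label{thm:hard}
Suppose that \Sep{} for axis-aligned segments, overlaps allowed, can be solved exactly in $O(n^{2-\eps})$ time for some $\eps\in(0,1)$. Then for every fixed $k$, a cycle of length $k$ in a directed graph with $m$ edges can be detected in $\OO(m^{2-\eps})$ time.
\end{theorem}

The $k$-cycle hypothesis of Ancona et al.~\cite{AHRVW} asserts that no single $\eps$ works for all $k$. Theorem~\ref{thm:hard} is a reduction and does not depend on its truth. All our results concern unweighted convex objects; we do not improve the bounds for weighted objects or for polylines.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Objects and walks.}
The input $\cO$ consists of $n$ compact convex sets of constant description complexity that avoid $s$ and $t$. We work in the real RAM model. For $K\subseteq\cO$, let $U(K)$ be the union of its objects; $K$ is \emph{connected} if $U(K)$ is. A \emph{walk} is a sequence of objects in which consecutive objects intersect (they may coincide). Its length is the number of steps. A closed walk $W=(u_0,\dots,u_{\ell-1})$ has length $|W|=\ell$, and its indices are taken modulo $\ell$.

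\paragraph{Winding numbers.}
Place $s$ to the left of $t$ on a horizontal line, and let $\sigma$ be the segment $st$. For $z\notin\{s,t\}$ define
\[
\theta(z)=\frac{\arg(z-t)-\arg(z-s)}{2\pi}\in\R/\Z .
\]
This is $1/2$ on the interior of $\sigma$, is $0$ on the rest of the line, and lies in $(0,1/2)$ above the line and in $(1/2,1)$ below it. An object that meets $\sigma$ misses the rest of the line, by convexity. So each object $u$ carries a continuous real branch $\theta_u$ of $\theta$, which we take with values in $(0,1)$ if $u$ meets $\sigma$, and in $(-1/2,1/2)$ otherwise. For intersecting objects $u,w$ let
\[
\omega(u,w)=\theta_u(q)-\theta_w(q),\qquad q\in u\cap w .
\]
This is an integer, and it does not depend on $q$ because $u\cap w$ is connected. It is $0$ if both objects meet $\sigma$ or both miss it. If only $u$ meets $\sigma$, it is $0$ or $1$ according to whether $u\cap w$ lies above or below the line. Clearly $\omega(w,u)=-\omega(u,w)$, and
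\begin{equation}\label{eq:triple}
\omega(u,w)=\omega(u,v)+\omega(v,w)\quad\text{whenever } u\cap v\cap w\neq\emptyset .
\end{equation}

The \emph{winding} $\omega(W)$ of a walk is the sum of $\omega$ over its steps. For a closed walk, choose points $q_i\in u_i\cap u_{i+1}$ and let $e_i\subseteq u_i$ be the segment $q_{i-1}q_i$. These segments form a closed polygon $\Gamma$, called a \emph{trace} of $W$. The total change of $\theta$ along $\Gamma$ is $\sum_i(\theta_{u_i}(q_i)-\theta_{u_i}(q_{i-1}))=\omega(W)$. Hence $\omega(W)=\ind(\Gamma,t)-\ind(\Gamma,s)$, where $\ind$ is the usual winding number around a point. A closed walk is \emph{essential} if its winding is nonzero. The following is a form of a known characterization~\cite{CG,KLSSX}.

\begin{lemma}\label{lem:char}
A set $K\subseteq\cO$ separates $s$ and $t$ if and only if it contains an essential closed walk.
\end{lemma}
\begin{proof}
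The trace of an essential walk has different winding numbers around $s$ and $t$, so it separates them. If no closed walk in $K$ is essential, we can add integers to the branches $\theta_u$, along a spanning forest, so that they agree on all intersections. This gives a continuous real branch of $\theta$ on the compact set $U(K)$. By Eilenberg's theorem~\cite{Eilenberg}, a compact set on which $(z-t)/(z-s)$ has a continuous logarithm does not separate $s$ and $t$.
\end{proof}

A shortest essential walk repeats no object, since otherwise it would split into two shorter closed walks, one of them essential. So its length is $\opt$, and we call it an \emph{optimal cycle}. Closed walks of length at most 2 have winding 0, so $\opt\ge3$.

\paragraph{Valid colorings.}
Two objects $u,w$ are \emph{non-crossing} if, whenever a segment contained in $u$ meets a segment contained in $w$, one of the four endpoints lies in $u\cap w$. A coloring $\chi$ of $\cO$ is \emph{valid} if any two objects of the same color are non-crossing.

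\begin{observation}\label{obs:noncrossing}
If $u\setminus w$ is connected or empty, then $u$ and $w$ are non-crossing. In particular, this holds for two disks and for two axis-aligned squares. Two parallel segments are also non-crossing.
\end{observation}
\begin{proof}
Let $aa'\subseteq u$ and $bb'\subseteq w$ meet at $z$. If the two segments lie on a common line, an endpoint of one lies on the other, and so in $u\cap w$. This covers parallel segments. Otherwise suppose that no endpoint lies in $u\cap w$. Then $z$ is interior to both segments, and the line through $b,b'$ has $a$ and $a'$ on opposite sides. This line meets $u$ in an interval that contains $z$ but neither $b$ nor $b'$, so the interval lies in $w$. Thus $u\setminus w$ misses the line and contains $a$ and $a'$, and is disconnected.
\end{proof}

\paragraph{Intersection searching.}
Consider a structure that stores $N$ objects and supports two operations: delete an object, or return a stored object that intersects a query object (if there is one). A class of objects has \emph{search cost} $Q$ if building the structure and performing $M$ operations takes $O((N+M)Q(N))$ time. We assume that $Q$ is nondecreasing and $Q(2N)=O(Q(N))$. We use the following known bounds.
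\begin{itemize}
\item Unit disks have $Q(N)=O(\log N)$~\cite{EIK}.
\item Disks have $Q(N)=O(\log^4N)$ in expectation, by dynamic additively weighted nearest neighbor searching~\cite{KMRSS,Liu}.
\item Axis-aligned rectangles, and segments with a constant number of slopes, have $Q(N)=\OO(1)$ by orthogonal range searching~\cite{BCKO}.
\item Arbitrary segments have $Q(N)=O(N^{1/3+\eps})$~\cite{AS}.
\end{itemize}

\section{Color Alignment for Closed Walks}\label{sec:align}

This section contains the structural part of the paper. We first show that a closed walk of large winding can be split at a self-crossing, at the price of two extra steps. We then use colors to avoid paying that price.

\subsection{Splitting a Closed Walk}

\begin{lemma}\label{lem:split}
Let $W=(u_0,\dots,u_{\ell-1})$ be a closed walk with $|\omega(W)|\ge2$, and let $e_0,\dots,e_{\ell-1}$ be the segments of a trace. There are $0\le i<j<\ell$ with $e_i\cap e_j\ne\emptyset$ such that the closed walks
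\[
W'=(u_i,\dots,u_j)\quad\text{and}\quad W''=(u_j,\dots,u_{i+\ell})
\]
are both essential. Moreover $\omega(W')+\omega(W'')=\omega(W)$, $|W'|+|W''|=\ell+2$, and both lengths lie between $3$ and $\ell-1$.
\end{lemma}
\begin{proof}
Let $m=|\omega(W)|$, and let $m_i$ be the winding of the walk $u_0,\dots,u_i$. For a pair $i<j$ with $e_i\cap e_j\neq\emptyset$ we have $\omega(W')=m_j-m_i+\omega(u_j,u_i)$. The two sum formulas are immediate.

Suppose that $\omega(W')\equiv0\pmod m$ for every such pair. Then the functions $\theta_{u_i}+m_i$ on the segments $e_i$ agree modulo $m$ wherever they overlap. They define a continuous map from the trace $\Gamma$ to $\R/m\Z$ that lifts $\theta$. So along every closed curve in $\Gamma$, the total change of $\theta$ is divisible by $m$. Now view $\Gamma$ as a finite plane graph. Along a simple cycle the change is $-1$, $0$ or $1$ by the Jordan curve theorem, and hence it is $0$. Every closed walk in a graph decomposes into simple cycles and edges traversed back and forth. So $\omega(W)=0$, a contradiction.

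Therefore some pair has $\omega(W')\not\equiv0\pmod m$, and then both $W'$ and $W''$ are essential. Each has length at least 3, so each has length at most $\ell-1$.
\end{proof}

For $v\in K\subseteq\cO$, let $L_K(v)$ be the minimum length of an essential closed walk in $K$ through $v$.

\begin{lemma}\label{lem:length}
Every essential closed walk $W$ in $K$ through $v$ satisfies
\[
|W|\ \ge\ L_K(v)+(|\omega(W)|-1)(\opt-2).
\]
In particular, a shortest such walk has winding $\pm1$.
\end{lemma}
\begin{proof}
We use induction on $|W|$, for all $v$ at once. The case $|\omega(W)|=1$ is trivial. Otherwise split $W$ by Lemma~\ref{lem:split} into walks of windings $m'$ and $m''$, named so that the first passes through $v$. Since $L_K\ge\opt$ everywhere, induction gives
\begin{align*}
|W|+2&\ge L_K(v)+(|m'|-1)(\opt-2)+\opt+(|m''|-1)(\opt-2)\\
&=L_K(v)+2+(|m'|+|m''|-1)(\opt-2).
\end{align*}
It remains to note that $|m'|+|m''|\ge|\omega(W)|$ and $\opt-2\geq 1$.
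\end{proof}

\subsection{Aligning Two Passes}

Fix a coloring $\chi$, a positive integer $k$, and a word $S=S[0]\dots S[k-1]$ of colors. A \emph{node} is a pair $(u,c)$ of an object $u$ and an integer \emph{clock} $c$ such that $\chi(u)=S[c\bmod k]$. One should think of $c$ as a position in the periodic sequence $SSS\cdots$, set back by $k$ after each revolution. For nodes $x=(u,c)$ and $y=(w,d)$ whose objects intersect, the \emph{delay} from $x$ to $y$ is
\[
\delta(x,y)=d-c+k\,\omega(u,w).
\]
Delays are antisymmetric. By \eqref{eq:triple}, they are additive on three nodes whose objects share a point. If $\delta(x,y)=0$ then $c\equiv d\pmod k$, so $u$ and $w$ have the same color.

The arc $x\to y$ is \emph{forward} if $\delta(x,y)\ge1$, and \emph{tight} if $\delta(x,y)=1$. A \emph{forward cycle} is a nonempty closed sequence of forward arcs, and a \emph{tight cycle} is defined likewise. The objects of a forward cycle $Z$ form a closed walk, and the clocks cancel when we sum the delays. Hence
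\begin{equation}\label{eq:delay}
|Z|\ \le\ \sum_{x\to y\,\in Z}\delta(x,y)\ =\ k\,\omega(Z),
\end{equation}
with equality exactly when $Z$ is tight. In particular $\omega(Z)\ge1$.

\begin{lemma}[Alignment]\label{lem:align}
Let $\chi$ be valid. Then the nodes of any forward cycle contain a forward cycle of winding $1$. Consequently, if a forward cycle exists, then $\opt\le k$.
\end{lemma}
\begin{proof}
Let $Z=(x_0,\dots,x_{\ell-1})$, with objects $u_0,\dots,u_{\ell-1}$, be a shortest forward cycle on the given nodes. Suppose that $\omega(Z)\ge2$, and take $i<j$ from Lemma~\ref{lem:split}. We find a shorter forward cycle on the same nodes.

If $\delta(x_j,x_i)\ge1$, then $(x_i,\dots,x_j)$ is such a cycle. If $\delta(x_i,x_j)\ge1$, then $(x_j,\dots,x_{i+\ell})$ is one. In the remaining case $\delta(x_i,x_j)=0$, so $u_i$ and $u_j$ have the same color and are non-crossing. The segments $e_i=q_{i-1}q_i$ and $e_j=q_{j-1}q_j$ meet, so one of their endpoints lies in $u_i\cap u_j$. In each of the four cases, three objects share that endpoint, and additivity gives a new forward arc:
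\begin{itemize}
\item If $q_i\in u_j$, then $\delta(x_j,x_{i+1})=\delta(x_i,x_{i+1})\ge1$; take $(x_{i+1},\dots,x_j)$.
\item If $q_{j-1}\in u_i$, then $\delta(x_{j-1},x_i)=\delta(x_{j-1},x_j)\ge1$; take $(x_i,\dots,x_{j-1})$.
\item If $q_{i-1}\in u_j$, then $\delta(x_{i-1},x_j)=\delta(x_{i-1},x_i)\ge1$; take $(x_j,\dots,x_{i-1+\ell})$.
\item If $q_j\in u_i$, then $\delta(x_i,x_{j+1})=\delta(x_j,x_{j+1})\ge1$; take $(x_{j+1},\dots,x_{i+\ell})$.
\end{itemize}
This contradicts the choice of $Z$. So $\omega(Z)=1$, and $\opt\le|Z|\le k$ by \eqref{eq:delay}.
\end{proof}

\begin{remark}\label{rem:ratio}
For disks one color suffices. A closed walk of winding $m\ge1$ and length at most $km$ becomes a forward cycle if its $i$th object gets the clock $i-km_i$, where $m_i$ is the winding of the first $i$ steps. So $\opt$ is the ceiling of the minimum of $|W|/|\omega(W)|$ over essential walks $W$. This is the same kind of ratio as in~\cite{KO}.
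\end{remark}

\section{Near-Linear Time Exact Algorithm}\label{sec:exact}

In this section we prove the following theorem, and derive Theorem~\ref{thm:main} from it.

\begin{theorem}\label{thm:general}
Let $\cO$ be a set of $n$ objects from a class with search cost $Q$, given with a valid coloring. Suppose that for each $k\le\opt$ we can list at most $\lambda$ words of length $k$ that include the color sequence of every closed walk on $k$ distinct objects. Then an optimal solution can be computed in $O(\lambda\, n\,Q(n)\log^2n)$ time.
\end{theorem}

The algorithm searches several graphs that may be dense, and never builds them. For $K\subseteq\cO$, the \emph{cover} of $K$ has vertex set $K\times\Z_9$, and it joins $(u,j)$ to $(w,j+\omega(u,w))$ whenever $u$ and $w$ intersect. A set of nodes defines a \emph{tight graph} and a \emph{forward graph}, formed by the arcs of the respective kind. A directed cycle is \emph{minimal} if it repeats no vertex and no proper subset of its vertices contains a directed cycle. The next lemma uses standard techniques and is proved in Appendix~\ref{app:ds}.

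\begin{lemma}\label{lem:search}
In an intersection graph, a cover, or a tight graph with $N$ vertices, BFS takes $O(NQ(N)\log N)$ time, and so does computing the components of an intersection graph. In a tight graph, a directed cycle can be found within the same bound, and a minimal one with an extra factor $O(\log N)$. In a forward graph, the last two bounds grow by another factor $O(\log N)$.
\end{lemma}

\subsection{Predicting the Clocks}

Let $K\subseteq\cO$ be connected and separating, and let $v\in K$. By Lemmas~\ref{lem:char} and~\ref{lem:length}, some closed walk of winding 1 in $K$ passes through $v$, so the cover of $K$ is connected. Run BFS in the cover from $(v,0)$. For each vertex $(u,j)$ record its distance $f(u,j)$, and the winding $g(u,j)\in\Z$ of the walk given by its path in the BFS tree. Note that $g(u,j)\equiv j\pmod9$.

Let $C$ be the closed walk given by the tree path to $(v,1)$. Every walk to $(v,1)$ is essential, and a shortest essential walk through $v$, suitably oriented, ends at $(v,1)$. Hence $|C|=f(v,1)=L_K(v)$, and $\omega(C)=1$ by Lemma~\ref{lem:length}. Define
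\[
\kappa_K=f(v,2)-f(v,1).
\]
For a word $S$ of length $k$, let $X_K(S)$ be the set of all nodes of the form
\[
\bigl(u,\ f(u,j)-k\,g(u,j)+\beta\bigr),\qquad u\in K,\quad j\in\Z_9,\quad \beta\in\{0,1,2,3,4\}.
\]
Pairs whose color does not match $S$ are not nodes, and are omitted. Thus $|X_K(S)|\le45|K|$. We say that $K$ \emph{catches} an optimal cycle $C^*$ if $C^*$ lies in $K$ and one of its objects intersects an object of $C$.

\begin{lemma}\label{lem:predict}
We always have $\kappa_K\ge\opt-2$. If $K$ catches an optimal cycle $C^*$, then $\kappa_K\le\opt+2$, and $X_K(S)$ contains a tight cycle, where $S$ is the color sequence of $C^*$ for some starting object and direction. The coloring need not be valid.
\end{lemma}
\begin{proof}
Write $k=\opt$ and $L=L_K(v)$. A closed walk through $v$ whose winding $m$ is congruent to 2 modulo 9 has $|m|\ge2$. By Lemma~\ref{lem:length} its length is at least $L+k-2$. This proves the first claim.

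Let an object $y$ of $C$ intersect an object $y^*$ of $C^*$, and orient $C^*$ so that its winding is 1. Follow $C$ from $v$ to $y$, step to $y^*$, go once around $C^*$, step back to $y$, and complete $C$. This closed walk $r_0,\dots,r_N$ has length $N=L+k+2$ and winding 2. Hence $\kappa_K\le k+2$.

Fix $i$, let $m_i$ be the winding of $r_0,\dots,r_i$, and let $f$ and $g$ be the values recorded at $(r_i,m_i\bmod9)$. Then $f\le i$. Replace the first $i$ steps of the walk by the tree path to this vertex. We obtain a closed walk through $v$ of length $f+N-i$ and winding $m=2+g-m_i\equiv2\pmod9$. By Lemma~\ref{lem:length},
\[
L+(|m|-1)(k-2)\ \le\ f+N-i\ \le\ L+k+2 .
\]
Since $|m|\ge2$, the left inequality gives $f\ge i-4$. Since $k\ge3$, the outer inequality gives $|m|\le1+\frac{k+2}{k-2}\le6$. So $m=2$, that is, $g=m_i$. Therefore
\[
c_i:=i-km_i=f-kg+\beta\quad\text{with }\beta=i-f\in\{0,\dots,4\}.
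\]

Let $r_{i_0},\dots,r_{i_0+k}$ be the part of the walk that goes around $C^*$. Set $S[i\bmod k]=\chi(r_i)$ for $i_0\le i<i_0+k$. Since $c_i\equiv i\pmod k$, the pairs $(r_i,c_i)$ in this range belong to $X_K(S)$. The delay between consecutive pairs is 1. Finally $m_{i_0+k}=m_{i_0}+1$, so $c_{i_0+k}=c_{i_0}$, and the pairs form a tight cycle.
\end{proof}

\subsection{Divide and Conquer}\label{sec:dc}

Next we construct a family of sets, of near-linear total size, that catches every optimal cycle. We delete all objects that touch $C$ before recursing, so no object is passed to two children.

\begin{lemma}\label{lem:dc}
In $O(nQ(n)\log^2n)$ time we can compute a family $\mathcal K$ of connected separating subsets of $\cO$, each with a chosen object $v$ and the BFS data above, such that $\sum_{K\in\mathcal K}|K|=O(n\log n)$ and every optimal cycle is caught by some $K\in\mathcal K$.
\end{lemma}
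\begin{proof}
A \emph{subproblem} is a triple $(K,a,b)$, where $K$ is connected and separating and $a,b\in\sigma$. We require that $a$ lies in the same component of $\R^2\setminus U(K)$ as $s$, and $b$ in the same component as $t$. We start with $(K,s,t)$ for each separating component $K$ of $\cO$. A connected set is separating exactly when BFS in its cover from any $(u,0)$ reaches $(u,1)$, and this test also returns an essential walk.

Consider a subproblem $(K,a,b)$. Let $\mu$ be the number of objects of $K$ that meet the segment $ab$. As $K$ separates $a$ from $b$, we have $\mu\ge1$. For each of these objects take its first point on $ab$, going from $a$. Let $p$ be a median of these $\mu$ points, and let $v$ be an object with first point $p$. Run the BFS from $v$, obtain $C$, and add $K$ to $\mathcal K$. Delete from $K$ every object that intersects an object of $C$, including the objects of $C$ themselves. Each separating component $K'$ of what remains becomes a child, as follows.

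The set $U(C)$ is connected, contains $p$, and separates $a$ from $b$. The set $U(K')$ is connected and disjoint from $U(C)$, so it lies in one component $\Omega$ of $\R^2\setminus U(C)$. At least one of $a,b$ is outside $\Omega$. Suppose that $b$ is. The union of $U(C)$ and the component containing $b$ is connected, avoids $U(K')$, and contains $p$ and $b$. So $p$ lies in the same component of $\R^2\setminus U(K')$ as $t$, and $(K',a,p)$ is a subproblem. Symmetrically, if $a\notin\Omega$, then $p$ lies in the same component as $s$, and $(K',p,b)$ is a subproblem. To decide which holds, take the trace $\Gamma$ of the essential walk found in $K'$. Since $\ind(\Gamma,s)\neq\ind(\Gamma,t)$, it suffices to compare $\ind(\Gamma,p)$ with these two values. This takes $O(|K'|)$ time.

No object of $K'$ contains $p$. Hence an object of $K'$ that meets $ap$ has its first point strictly before $p$. By convexity, one that meets $pb$ has its first point strictly after $p$. So $\mu$ at least halves in every child, and the recursion has depth $O(\log n)$. The sets at any one depth are disjoint, which gives the size bound. The work at $K$ consists of searches of total size $O(|K|)$; the deletion is one round of BFS from the objects of $C$. Lemma~\ref{lem:search} gives the time bound.

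An optimal cycle lies in one of the initial sets. If it lies in $K$ and is not caught by $K$, then none of its objects is deleted, so it lies in a child. As the recursion is finite, it is caught at some point.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We proceed in three steps.
\begin{enumerate}
\item Compute $\mathcal K$ by Lemma~\ref{lem:dc}. If it is empty, report that there is no solution. Otherwise let $\kappa=\min_{K\in\mathcal K}\kappa_K$.
\item For $k=\max(3,\kappa-2),\dots,\kappa+2$ in increasing order, for each listed word $S$ of length $k$, and for each $K\in\mathcal K$, test whether $X_K(S)$ contains a tight cycle. Stop at the first success.
\item Find a minimal tight cycle $Z$ in the successful set $X_K(S)$, and return its objects.
\end{enumerate}

Some $K\in\mathcal K$ catches an optimal cycle. So by Lemma~\ref{lem:predict}, $|\kappa-\opt|\le2$, and some test with $k=\opt$ succeeds. By Lemma~\ref{lem:align}, no test with $k<\opt$ succeeds. Hence step~2 stops with $k=\opt$.

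By Lemma~\ref{lem:align}, the nodes of $Z$ contain a forward cycle $Z'$ of winding 1. We have $\opt\le|Z'|\le k=\opt$, so equality holds in \eqref{eq:delay} and $Z'$ is tight. By minimality, $Z'$ uses every node of $Z$. Thus $Z$ has at most $\opt$ objects, and they separate $s$ and $t$ because $Z$ is essential.

Step~2 tries at most $5\lambda$ words. For each word it searches graphs with $O(n\log n)$ vertices in total, in $O(nQ(n)\log^2n)$ time. Step~3 works on a single graph with $O(n)$ vertices and obeys the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with Observation~\ref{obs:noncrossing} and the search costs from Section~\ref{sec:prelim}. For disks and for squares, use one color, so $\lambda=1$. Color segments by slope, so $\lambda\le h^{\opt}$. For non-degenerate axis-aligned segments, the colors along a closed walk on distinct objects alternate, so $\lambda=2$.
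\end{proof}

\section{Additive-One Algorithm for Convex Objects}\label{sec:plusone}

We now drop the assumption of a valid coloring. A self-crossing with delay 0 can then no longer be removed. However, an innermost such crossing closes up a walk of at most $k+1$ objects. The following theorem, with the search costs from Section~\ref{sec:prelim}, implies Theorem~\ref{thm:plusone}.

\begin{theorem}
For $n$ objects from any class with search cost $Q$, a separating set of at most $\opt+1$ objects can be computed in $O(nQ(n)\log^3n)$ time.
\end{theorem}
\begin{proof}
Give all objects the same color, and run steps 1 and 2 above. Lemma~\ref{lem:predict} does not need validity, so we stop with some $k\le\opt$ and a set of nodes that contains a tight cycle. Compute a minimal cycle $Z=(x_0,\dots,x_{\ell-1})$ in the \emph{forward} graph of this set. If $\omega(Z)=1$, then $|Z|\le k$ and we return its objects. So assume that $\omega(Z)\ge2$.

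Call a pair $0\le i<j<\ell$ a \emph{tie} if the objects of $x_i$ and $x_j$ intersect and $\delta(x_i,x_j)=0$. Any pair with $2\le j-i\le\ell-2$ whose objects intersect is a tie, since a forward arc in either direction would contradict minimality. Let $T_i=\sum_{r<i}\delta(x_r,x_{r+1})$; these values strictly increase. A tie defines the closed walk $(x_i,\dots,x_j)$, whose winding is $(T_j-T_i)/k\ge1$.

Let $Y$ be a shortest walk among $Z$ and the walks defined by ties. If $\omega(Y)\ge2$, then Lemma~\ref{lem:split}, applied to $Y$, gives indices $i<j$ with intersecting objects and $3\le j-i+1\le|Y|-1$. They form a tie with a shorter walk, which is impossible. So $\omega(Y)=1$, and $Y$ comes from a tie with $T_j-T_i=k$.

For each $i$ there is at most one $j$ with $T_j=T_i+k$, so a linear scan finds such a tie. Its walk is essential and has $j-i+1\le k+1\le\opt+1$ objects. The time bound follows from Lemma~\ref{lem:search}.
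\end{proof}

\section{Lower Bound for Degenerate Axis-aligned Segments}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. As in the reductions of~\cite{SN}, we wrap the layers of a directed graph around $s$. As in the diameter lower bound of~\cite{BKKNP}, overlaps let a horizontal and a vertical segment cross while they are at the same position in the layering. We use such crossings to carry out a radix sort.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By color coding~\cite{AYZ}, it suffices to solve $O(\log m)$ instances in which the vertices form layers $V_0,\dots,V_{k-1}$ and each edge goes from some $V_i$ to $V_{(i+1)\bmod k}$. Discard isolated vertices, and number the rest with $B=O(\log m)$ bits.

Every segment will have a \emph{time}. A \emph{bundle} is a set of horizontal segments of equal time at distinct heights, each labeled by a vertex. It is \emph{sorted} if the labels do not decrease from bottom to top. We begin with a sorted bundle of time 0 that has one segment for each vertex of $V_0$. We then apply gadgets from left to right, in disjoint vertical slabs of the half-plane $x>0$. A gadget ends the current bundle, of time $\tau$, adds middle segments of time $\tau+1$, and starts a bundle of time $\tau+2$.

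\paragraph{Vertex gadget.}
The incoming bundle is sorted and has labels in $V_i$. Choose disjoint intervals $I_w$ of positive length for $w\in V_i$, in sorted order, so that $I_w$ contains the heights of the segments labeled $w$. End all incoming segments at $x=X$, and add the middle segments $\{X\}\times I_w$. For each edge $(w,w')$, start a segment labeled $w'$ at $x=X$, at an unused height in $I_w$.

\paragraph{Partition gadget.}
Let the incoming heights be $y_1<\dots<y_r$, let $H>y_r-y_1$, and fix a bit position. End the $j$th segment at $x=X+j$. If its label has bit 1, add the middle segment $[X+j,X+r+1]\times\{y_j\}$. If its label has bit 0, add the middle segment $\{X+j\}\times[y_j-H,y_j]$. In both cases, start an outgoing segment with the same label at the far end of the middle segment.

A vertical middle segment $j$ meets incoming segment $i$ only if $i\ge j$ and $y_i\le y_j$. It meets outgoing segment $i$ only if that segment was moved down, $i\le j$, and $y_i\ge y_j$. Both conditions force $i=j$. A horizontal middle segment meets only the incoming and outgoing segments at its own height. No incoming segment meets an outgoing one. So all unintended intersections are between middle segments, which have equal time. The gadget moves the labels with bit 0 below the others, and keeps the order within each group. Hence $B$ such gadgets, starting from the least significant bit, sort a bundle.

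\paragraph{Closing the ring.}
For $i=0,\dots,k-1$, apply a vertex gadget for $V_i$ followed by $B$ partition gadgets. Finish with a vertex gadget for $V_0$ that starts one segment per vertex instead of one per edge. If there are $G$ gadgets in all, the last bundle has time $2G$. Let $T=2G+4$. Choose $X$ to the right of all gadgets, and $Y$ so that all heights exceed $-Y$.

End the $j$th lowest segment of the last bundle at $x=X+j$. From there add a segment down to height $-Y-j$, a segment left to $x=-j$, and a segment up to the $j$th lowest segment of the first bundle, which we start at $x=-j$. These three segments have times $T-3$, $T-2$ and $T-1$. The connections are nested, so they create no other intersections. Put $s=(0,-Y)$ and $t=(0,-Y-|V_0|-1)$.

\paragraph{Correctness.}
The times of intersecting segments differ by $0$ or $\pm1$ modulo $T$. The segment $st$ meets exactly the segments of time $T-2$, and their neighbors of times $T-3$ and $T-1$ lie on opposite sides of the line $st$. So the total change of time along a closed walk is $\pm T$ times its winding. Thus an essential walk has length at least $T$, with equality exactly when the time advances at every step in one of its two orientations. Such a walk uses only intended intersections. It therefore corresponds to a path that leaves a vertex of $V_0$ and returns to it after $k$ edges, and conversely. Hence $\opt=T$ if and only if there is a $k$-cycle.

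For fixed $k$, the instance has $O(m\log m)$ segments and is built in $\OO(m)$ time.
\end{proof}

\appendix
\section{Searching the Implicit Graphs}\label{app:ds}

We first extend intersection searching so that a query can prescribe the value of $\omega$. Cabello and Milinkovi\'c~\cite{CM} use range trees for a similar purpose.

\begin{lemma}\label{lem:side}
At $O(Q(N)\log N)$ amortized cost per stored object and per operation, we can support deletions and the following query: given $u$ and $e\in\{-1,0,1\}$, return a stored object $w$ that intersects $u$ and has $\omega(u,w)=e$, if there is one.
\end{lemma}
\begin{proof}
Divide the objects into three classes. Class $M$ contains those that meet $\sigma$, class $A$ those that miss the ray from $s$ through $t$, and class $A'$ the rest. By convexity, the objects of $A'$ miss the ray from $t$ through $s$. We have $\omega=0$ within $M$ and within $A\cup A'$.

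Let $u\in M$ and $w\in A$ intersect. Measure angles at $s$, counterclockwise from the direction of $t$. Then $u$ spans an interval $[-\alpha',\alpha]$ that contains 0, and $w$ spans an interval $[\gamma,\gamma']\subset(0,2\pi)$. Both intervals are shorter than $\pi$. If the objects meet above the line, then $\gamma\le\alpha$. If they meet below it, then $\gamma'\ge2\pi-\alpha'$, so $\gamma>\pi-\alpha'>\alpha$. Hence $\omega(u,w)$ is decided by comparing the key $\alpha$ of $u$ with the key $\gamma$ of $w$. The same holds for $M$ and $A'$, with angles measured at $t$.

Store $A$ and $A'$ in balanced trees sorted by their keys, and store $M$ in two such trees, one for each of its keys. Build an intersection searching structure for the objects below each tree node. A query consults $O(\log N)$ of these structures, and each object belongs to $O(\log N)$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
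Group the vertices of a cover by their index in $\Z_9$, and the vertices of a tight graph by their clock. An intersection graph has a single group. Store each group by Lemma~\ref{lem:side}. For each $e\in\{-1,0,1\}$, the out-neighbors of a vertex that are reached by a step of winding $e$ lie in one known group. So three queries find an undeleted out-neighbor, if there is one. In a forward graph, the out-neighbors of $(u,c)$ for a given $e$ are the intersecting nodes with $\omega=e$ and clock at least $c+1-ke$. We handle this condition by one more balanced tree, on the clocks, at the cost of a factor $O(\log N)$.

For BFS, delete each vertex when it is discovered. Repeating this from undeleted vertices gives the components. To find a directed cycle, run depth-first search and delete each vertex when it is finished. Each query at the current vertex then returns a new vertex, or a vertex on the stack (which closes a cycle), or nothing (which finishes the vertex). Each of these searches uses $O(N)$ operations.

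To find a minimal cycle, order the vertices arbitrarily and use binary search to find the shortest prefix that contains a cycle. Every cycle in this prefix passes through its last vertex $x$. Compute a shortest cycle through $x$ within the prefix, by a BFS from $x$ that leaves $x$ undeleted. A cycle on a proper subset of its vertices would also pass through $x$ and would yield a shorter one. So the computed cycle is minimal.
\end{proof}

\end{document}
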